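\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{setup}[equation]{Setup}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}_A}
\newcommand{\op}{\mathrm{op}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Db}{\D^{\mathrm{b}}}
\newcommand{\DT}{\D^{\mathrm{Tors}}}
\newcommand{\DQ}{\D_{\mathrm{Qgr}}}
\newcommand{\Dq}{\D_{\mathrm{qgr}}}
\newcommand{\Pq}{\operatorname{Perf}_{\mathrm{qgr}}}
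\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\RR\underline{\Hom}}
\newcommand{\uExt}{\underline{\operatorname{Ext}}}
\newcommand{\lcd}{\operatorname{lcd}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\w}{\widetilde}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ce}{\coloneqq}

\begin{document}

\title{One-sided criteria for Serre duality over dg-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van den Bergh's existence theorem for balanced dualizing complexes, and its extension to dg-algebras, have four hypotheses: condition $\chi$ and finite local cohomological dimension, each on both sides. We prove that one of the four is redundant. We then give a criterion that makes no reference to the opposite algebra: a dg-algebra $A$ admits a balanced dualizing dg-module if and only if each $\uExt^i_A(\kk,A)$ is finite dimensional, the structure sheaf of its noncommutative projective scheme is compact, and the derived category of that scheme is approximable in the sense of Neeman. As an application, we extend the representability theorem of Bondal--Van den Bergh to singular and derived noncommutative projective schemes.
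\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field and $X$ a projective $\kk$-scheme. Duality for coherent sheaves on $X$ has two standard forms. The first says that $X$ has a dualizing complex, which computes the $\kk$-duals of cohomology groups. The second, due to Bondal--Van den Bergh \cite[Appendix]{BVdB}, says that every finite cohomological functor on the perfect complexes over $X$ is represented by a bounded complex of coherent sheaves. Neeman \cite{Neeman1, Neeman2} traced the second statement to a structural property of the derived category of $X$, which he named \emph{approximability}.

Artin--Zhang \cite{AZ} attach a noncommutative projective scheme to each Noetherian connected graded algebra $A$. Yekutieli--Zhang \cite{YZ} proved that this scheme satisfies Serre duality when $A$ has a balanced dualizing complex in the sense of \cite{Yekutieli}. Brown--Sridhar \cite{BS1, BS2} carried the theory over to differential bigraded algebras. For such an algebra $A$, the noncommutative projective scheme is the quotient $\DQ(A)$ of the derived category of $A$ by the objects with torsion cohomology; we write $\w{M}$ for the image of $M$ in this quotient. Their Serre Duality Theorem \cite[Theorem 1.3]{BS2} assumes that $A$ has a balanced dualizing dg-module, so the issue is to decide when one exists. The known answer is the following; see Section~\ref{sec:lc} for condition $\chi$ and the local cohomological dimension $\lcd$.

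\begin{thm}[\cite{VdB} Theorem 6.3; \cite{BLS} Theorems 2.20 and 2.23]
\label{thm:vdb}
A dg-algebra $A$ as in Setup~\ref{setup} admits a balanced dualizing dg-module if and only if $A$ and $A^{\op}$ both satisfy condition $\chi$, and $\lcd(A)$ and $\lcd(A^{\op})$ are both finite.
\end{thm}

Serre duality is a statement about right modules, but half of the conditions in Theorem~\ref{thm:vdb} concern left modules. The two sides can behave very differently. Rogalski \cite{Rogalski} constructed Noetherian algebras whose left and right projective schemes are not equivalent, and which satisfy several of the partial conditions $\chi_i$ on one side while failing $\chi_1$ on the other. It is thus natural to ask which of the four conditions are needed, and what the conditions on $A^{\op}$ say about the space $\DQ(A)$. Our main result shows that one condition can be deleted, and that the conditions on $A^{\op}$ amount to approximability.

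\begin{thm}
\label{thm:main}
Let $A$ be a dg-algebra as in Setup~\ref{setup}. The following are equivalent.
\begin{enumerate}
\item $A$ admits a balanced dualizing dg-module.
\item $A$ and $A^{\op}$ satisfy condition $\chi$, and $\lcd(A) < \infty$.
\item Each $\uExt^i_A(\kk, A)$ is finite dimensional, $\w{A}$ is compact in $\DQ(A)$, and $\DQ(A)$ is approximable with respect to its standard t-structure (Definition~\ref{def:approx}).
\item Each $\uExt^i_A(\kk, A)$ is finite dimensional, $\lcd(A) < \infty$, and $A$ satisfies uniform nonvanishing (Definition~\ref{def:nv}).
\end{enumerate}
\end{thm}

Conditions (3) and (4) involve right modules only, and they impose $\chi$ on the single module $A$. In (3), one may replace ``approximable'' by ``weakly approximable.'' Uniform nonvanishing says, roughly, that the lowest cohomology sheaf of a complex is detected by a fixed finite set of twisted hypercohomology groups. To our knowledge, the theorem is new already for ordinary graded algebras.

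It follows that $\lcd(A) = \lcd(A^{\op})$ whenever $\chi$ holds on both sides, with no finiteness assumed (Corollary~\ref{cor:lcd}). It also follows that approximability can be used to transfer Serre duality between different coordinate rings of the same space (Corollary~\ref{cor:invariance}). We show as well that the conditions on $A^{\op}$ in Theorem~\ref{thm:vdb} are automatic when $A$ has a nonzero perfect dg-module with finite dimensional cohomology (Corollary~\ref{cor:koszul}).

As an application, we obtain the second form of duality. Let $\Pq(A)$ be the category of compact objects in $\DQ(A)$, and let $\Dq(A)$ be the essential image of the bounded derived category of $A$.

\begin{thm}
\label{thm:rep}
Let $A$ be as in Setup~\ref{setup}, and assume it satisfies the conditions in Theorem~\ref{thm:main}.
\begin{enumerate}
\item The assignment $\F \mapsto \Hom(-, \F)$ is an equivalence from $\Dq(A)$ to the category of finite cohomological functors on $\Pq(A)$.
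\item Every finite cohomological functor on $\Pq(A)$ is represented by an object of $\Pq(A)$ if and only if $\Pq(A) = \Dq(A)$.
\end{enumerate}
\end{thm}

Bondal--Van den Bergh \cite[Section 4]{BVdB} prove representability for ordinary graded algebras whose projective schemes have finite homological dimension. Theorem~\ref{thm:rep} allows arbitrary singularities and higher homotopy. Our proof of approximability adapts their idea of truncating resolutions uniformly, and the passage from approximability to representability is a theorem of Neeman. Approximability for sheaves of algebras over a commutative scheme is studied by De Deyn--Lank--Manali Rahul \cite{DLM}. We also use J{\o}rgensen's description of local cohomology as a tensor product \cite{Jorgensen}.

We do not prove that condition $\chi$ alone suffices for Serre duality. This would require a positive answer, in the presence of $\chi$, to the question of Artin--Zhang of whether noncommutative projective schemes have finite cohomological dimension. Nor do we prove that uniform nonvanishing is automatic. See Question~\ref{q:open}.

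\subsection*{Overview of the paper}
Section~\ref{sec:prelim} contains definitions and the results we quote. In Section~\ref{sec:criterion}, we show that the conditions on $A^{\op}$ follow from the vanishing of one derived tensor product (Proposition~\ref{prop:core}), and we verify this vanishing in three situations (Proposition~\ref{prop:three}). In Section~\ref{sec:approx}, we establish approximability and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:rep} is proved in Section~\ref{sec:app}.

\section{Preliminaries}
\label{sec:prelim}

Vector spaces are bigraded, with the cohomological degree written as a superscript and the internal degree as a subscript. The shifts are given by $V(n)_i^j = V_{i+n}^j$ and $V[n]_i^j = V_i^{j+n}$, and $V^*$ is the graded $\kk$-dual. We call $V$ \emph{right bounded} if $V_i = 0$ for $i \gg 0$. Modules are right modules unless we say otherwise; left $A$-modules are identified with right $A^{\op}$-modules.

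\subsection{Differential bigraded algebras and their derived categories}
A \emph{dg-algebra} is a bigraded $\kk$-algebra with a square zero derivation of internal degree $0$ and cohomological degree $1$. It is \emph{connected} if $A_0 = A_0^0 = \kk$ and $A_i^j = 0$ whenever $i < 0$ or $j > 0$. We work in the setting of \cite{BS1, BS2, BLS}.

\begin{setup}
\label{setup}
Let $A$ be a connected dg-algebra such that $H^0(A)$ is left and right Noetherian and $H(A)$ is finitely generated over $H^0(A)$ on each side. Write $\m = A_{\ge 1}$.
\end{setup}

Let $\D(A)$ be the derived category of dg-$A$-modules, and let $\Db(A)$ consist of the objects whose total cohomology is finitely generated over $H^0(A)$. We write $\RHom$ and $\uExt$ for the internally graded derived Hom and its cohomology. We regard $H^0(A)$-modules as dg-$A$-modules via $A \to H^0(A)$. The numbers $\sup(M)$ and $\inf(M)$ are the supremum and infimum of $\{i : H^i(M) \ne 0\}$.

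Since $A$ is connected, the smart truncations $\sigma^{\le i}$ and $\sigma^{\ge i}$ are defined on dg-modules. If $M$ and $N$ are nonzero with $\sup(M)$ and $\sup(N)$ finite, then
\begin{equation}
\label{eqn:sup}
\sup(M \Lot N) \le \sup(M) + \sup(N),
\end{equation}
and the cohomology of $M \Lot N$ in degree $\sup(M) + \sup(N)$ is the tensor product over $H^0(A)$ of the top cohomology modules. Each $M \in \Db(A)$ has a minimal semifree resolution with finitely many generators in each cohomological degree and none in degrees above $\sup(M)$ \cite[Proposition 2.16]{BS1}. The generators give a basis of $H(M \Lot \kk)$.

\subsection{Local cohomology and condition $\chi$}
\label{sec:lc}
A graded $H^0(A)$-module is \emph{torsion} if each of its elements is killed by $H^0(A)_{\ge n}$ for some $n$. Right bounded modules are torsion. Let $\DT(A) \subseteq \D(A)$ consist of the objects with torsion cohomology; we call these objects torsion too. Set
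\[
\RR\Gamma_\m(M) \ce \colim_n \RHom_A(A/A_{\ge n}, M), \qquad H^i_\m(M) \ce H^i\RR\Gamma_\m(M).
\]
The corresponding functors for left modules are denoted $\RR\Gamma_{\m^{\op}}$ and $H^i_{\m^{\op}}$. Define
\[
\lcd(A) \ce \sup\{ i : H^i_\m(M) \ne 0 \text{ for some graded $H^0(A)$-module } M \}.
\]
We say $A$ satisfies \emph{condition $\chi$} if $\uExt^i_A(\kk, M)$ is finite dimensional for all $i$ and all $M \in \Db(A)$.

A dg-bimodule $R$ is a \emph{balanced dualizing dg-module} if it is dualizing in the sense of \cite[Definition 3.8]{BS2} and $\RR\Gamma_\m(R) \cong A^* \cong \RR\Gamma_{\m^{\op}}(R)$ as bimodules. In particular, $\RHom_A(-,R)$ is then a duality between $\Db(A)$ and $\Db(A^{\op})$. We will use this notion only through Theorem~\ref{thm:vdb}. The other results we need are as follows.

\begin{prop}
\label{prop:known}
Let $A$ be as in Setup~\ref{setup}.
\begin{enumerate}
\item The functor $\RR\Gamma_\m$ is right adjoint to the inclusion $\DT(A) \hookrightarrow \D(A)$, and the counit $\RR\Gamma_\m(A) \to A$ is a morphism of dg-bimodules \cite[Proposition 3.1 and Remark 3.6]{BS2}.
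\item The local cohomology of an $H^0(A)$-module is the same over $A$ as over $H^0(A)$ \cite[Proposition 2.12]{BLS}. Thus $\lcd(A) = \lcd(H^0(A))$.
\item $A$ satisfies $\chi$ if and only if $H^i_\m(M)$ is right bounded for all $i$ and all finitely generated $H^0(A)$-modules $M$. In this case, $H^i_\m(M)^*$ is a finitely generated left $H^0(A)$-module for all $i$ and all $M \in \Db(A)$ \cite[Propositions 2.2, 2.16, and 2.26, Theorem 2.20]{BLS}.
\item If $\lcd(A) < \infty$, then $\RR\Gamma_\m$ preserves coproducts \cite[Lemma 2.7]{BLS}.
\end{enumerate}
\end{prop}

\subsection{Noncommutative projective schemes}
\label{sec:qgr}
Set $\DQ(A) \ce \D(A)/\DT(A)$. We recall the following from \cite[Section 4.1]{BS2}. The quotient functor $M \mapsto \w{M}$ preserves coproducts and has a fully faithful right adjoint $\RR\Gamma_*$, and there are natural triangles
\begin{equation}
\label{eqn:triangle}
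\RR\Gamma_\m(M) \to M \to \RR\Gamma_*(\w{M}) \to.
\end{equation}
The quotient of $\Db(A)$ by its torsion objects embeds fully faithfully in $\DQ(A)$, and $\Dq(A)$ denotes the essential image. For $\F \in \DQ(A)$, adjunction gives
\begin{equation}
\label{eqn:sections}
\Hom(\w{A}(-j), \F[i]) \cong H^i(\RR\Gamma_* \F)_j.
\end{equation}
In particular, the objects $\w{A}(j)$ generate $\DQ(A)$. In fact those with $j \le 0$ suffice, since a dg-module whose cohomology lies in negative internal degrees is torsion.

The subcategory $\DT(A)$ is closed under smart truncations. So $\DQ(A)$ inherits a \emph{standard t-structure}, in which $\w{M} \in \DQ(A)^{\le 0}$ if and only if $H^i(M)$ is torsion for $i > 0$, and $\w{M} \in \DQ(A)^{\ge 0}$ if and only if $H^i(M)$ is torsion for $i < 0$.

\begin{dfn}
\label{def:nv}
We say $A$ satisfies \emph{uniform nonvanishing} if there is an integer $c$ with the following property. If $M \in \D(A)$, $H^i(M) = 0$ for $i < 0$, and $H^0(M)$ is not torsion, then $H^i(\RR\Gamma_* \w{M})_j \ne 0$ for some $i \le c$ and some $j$ with $|j| \le c$.
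\end{dfn}

\subsection{Approximable triangulated categories}
Let $\T$ be a triangulated category with coproducts, and let $\G \in \T$. Write $\overline{\langle \G \rangle}^{[a,b]}$ for the smallest subcategory that contains $\G[-i]$ for $a \le i \le b$ and is closed under coproducts, summands, and extensions. Write $\overline{\langle \G \rangle}^{[a,b]}_n$ for the summands of objects built by extensions from at most $n$ layers, each a coproduct of such objects $\G[-i]$.

\begin{dfn}[\cite{Neeman1, Neeman2}]
\label{def:approx}
The category $\T$ is \emph{weakly approximable} with respect to a t-structure if there are a compact generator $\G$ and an integer $c > 0$ such that:
\begin{enumerate}
\item $\G[c] \in \T^{\le 0}$, and $\Hom(\G[-c], \F) = 0$ for all $\F \in \T^{\le 0}$.
\item Each $\F \in \T^{\le 0}$ fits in a triangle $\E \to \F \to \F' \to$ with $\E \in \overline{\langle \G \rangle}^{[-c,c]}$ and $\F' \in \T^{\le -1}$.
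\end{enumerate}
It is \emph{approximable} if, moreover, $\E$ can always be taken in $\overline{\langle \G \rangle}^{[-c,c]}_c$.
\end{dfn}

Let $\T^c$ denote the subcategory of compact objects. It is the thick closure of any set of compact generators \cite[Theorem 2.1.2]{BVdB}. Let $\T^b_c$ consist of the objects $\F$ that are bounded for the t-structure and that, for each $n$, fit in a triangle $\cP \to \F \to \F' \to$ with $\cP \in \T^c$ and $\F' \in \T^{\le -n}$. A contravariant $\kk$-linear cohomological functor $h$ on $\T^c$ is \emph{finite} if $\bigoplus_i h(\cP[i])$ is finite dimensional for every $\cP \in \T^c$.

\begin{thm}[\cite{Neeman1}; see \cite{Neeman2} Theorem 7.16]
\label{thm:neeman}
Let $\T$ be a $\kk$-linear approximable category with a compact generator $\G$ such that each $\Hom(\G, \G[i])$ is finite dimensional. Then $\F \mapsto \Hom(-,\F)|_{\T^c}$ is an equivalence from $\T^b_c$ to the category of finite cohomological functors on $\T^c$.
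\end{thm}

\section{From right modules to left modules}
\label{sec:criterion}

Throughout this section, $A$ is as in Setup~\ref{setup}, and $d \ce \lcd(A)$ is finite. Set $\Gamma \ce \RR\Gamma_\m(A)$, and complete the counit to a triangle of dg-bimodules
\begin{equation}
\label{eqn:GQ}
\Gamma \xrightarrow{\varepsilon} A \to Q \to .
\end{equation}
Tensoring a right module with $\Gamma$ computes its local cohomology. Our aim is to decide when tensoring a left module with the same bimodule computes the local cohomology of the left module.

\subsection{Local cohomology as a tensor product}
The first part of the next lemma is \cite[Proposition 2.1]{Jorgensen} for ordinary algebras and \cite[Proposition 2.24]{BLS} for dg-algebras. We include the short argument because we need the whole triangle.

\begin{lem}
\label{lem:tensor}
Let $M \in \D(A)$.
\begin{enumerate}
\item The triangle $M \Lot \Gamma \to M \to M \Lot Q \to$ is isomorphic to \eqref{eqn:triangle}.
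\item If $T \in \DT(A)$, then $T \Lot Q = 0$ and $\RHom_A(T, Q) = 0$. In particular, $\kk \Lot Q = 0 = \Gamma \Lot Q$.
\item The bimodules $\Gamma$ and $Q$ have bounded cohomology, lying in degrees at most $d$. Moreover, $\sup(\RR\Gamma_* \w{M}) \le \sup(M) + d$.
\item The object $\w{A}$ is compact.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition~\ref{prop:known}(1), the right orthogonal of $\DT(A)$ is the kernel of $\RR\Gamma_\m$, and it contains $Q$. It is closed under coproducts by Proposition~\ref{prop:known}(4). The objects $A(j)$ generate $\D(A)$ as a localizing subcategory, so $M \Lot Q$ lies in this orthogonal for every $M$. Likewise, $M \Lot \Gamma$ is torsion for every $M$. These two properties characterize the triangle \eqref{eqn:triangle}, which proves (1), and (2) follows.

The dg-algebra $A$ has finitely many nonzero cohomology modules, all in degrees at most $0$. This gives the bounds on $\Gamma$ and $Q$, and the rest of (3) follows from (1) and \eqref{eqn:sup}. Finally, (1) shows that $\RR\Gamma_*$ preserves coproducts, so (4) follows from \eqref{eqn:sections}.
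\end{proof}

\begin{lem}
\label{lem:bounded}
Assume that each $\uExt^i_A(\kk, A)$ is finite dimensional. For $M \in \Db(A)$ and $N \in \Db(A^{\op})$, each cohomology group of $M \Lot \Gamma$ and of $\Gamma \Lot N$ is right bounded. In particular, $A$ satisfies condition~$\chi$.
\end{lem}

\begin{proof}
Fix $i$. We have $\uExt^e_A(\kk, A) = 0$ for $e < \inf(A)$. So there is an integer $\rho$ such that, for all $e \le i$, the space $\uExt^e_A(\kk, A)$ vanishes in internal degrees greater than $\rho$. The dg-module $A/A_{\ge n}$ has a finite filtration with subquotients $A_j$ for $0 \le j < n$, and $A_j$ is quasi-isomorphic to a sum of objects $\kk(-j)[e]$ with $e \ge 0$. Hence $\uExt^i_A(A/A_{\ge n}, A)$ vanishes in internal degrees greater than $\rho$, for every $n$. Passing to the colimit, we find that $H^i(\Gamma)$ is right bounded.

Now replace $N$ by its minimal semifree resolution. Since $\Gamma$ has bounded cohomology, only finitely many generators contribute to $H^i(\Gamma \Lot N)$. This group therefore has a finite filtration by subquotients of twists of cohomology groups of $\Gamma$, and so it is right bounded. The same argument applies to $M \Lot \Gamma$. The last statement follows from Lemma~\ref{lem:tensor}(1) and Proposition~\ref{prop:known}(3).
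\end{proof}

\subsection{A criterion for duality}
We have $\kk \Lot Q = 0$ by Lemma~\ref{lem:tensor}. The following result says that the tensor product in the other order is the only obstruction to duality.

\begin{prop}
\label{prop:core}
Assume that each $\uExt^i_A(\kk, A)$ is finite dimensional and that $Q \Lot \kk = 0$. Then
\[
H^i_{\m^{\op}}(N) \cong H^i(\Gamma \Lot N)
\]
for every finitely generated left $H^0(A)$-module $N$ and every $i$. Consequently, $A^{\op}$ satisfies condition $\chi$, $\lcd(A^{\op}) \le d$, and $A$ admits a balanced dualizing dg-module.
\end{prop}

\begin{proof}
Let $Z \in \DT(A^{\op})$ with $\sup(Z) < \infty$. We first check that $Q \Lot Z = 0$. This holds for finite dimensional modules by induction on length, and hence for torsion modules by taking filtered colimits. It therefore holds for each $\sigma^{\ge -n} Z$. So $Q \Lot Z \cong Q \Lot \sigma^{\le -n-1} Z$ has no cohomology in degrees above $d - n - 1$. Since $n$ is arbitrary, the claim follows.

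For $X \in \D(A^{\op})$, let $\varepsilon_X \colon \Gamma \Lot X \to X$ be the natural map induced by $\varepsilon$. We have just shown that $\varepsilon_Z$ is an isomorphism. Set $Y \ce \Gamma \Lot N$ and $L \ce Q \Lot N$, so that we have a triangle $Y \to N \to L \to$ in $\D(A^{\op})$. By Lemma~\ref{lem:tensor}(2), $\Gamma \Lot L = 0$. For any morphism $f \colon Z \to L[i]$, naturality gives
\[
f \circ \varepsilon_Z = \varepsilon_{L[i]} \circ (\Gamma \Lot f) = 0,
\]
and so $f = 0$. We conclude that, for all $Z$ as above and all $i$, the map $Y \to N$ induces an isomorphism
\begin{equation}
\label{eqn:YN}
\Hom_{\D(A^{\op})}(Z, Y[i]) \xrightarrow{\cong} \Hom_{\D(A^{\op})}(Z, N[i]).
\end{equation}

By Lemmas~\ref{lem:tensor}(3) and~\ref{lem:bounded}, the object $Y$ is torsion, and $\sup(Y) \le d$. We do not know in advance that $Y$ is bounded below, but this now comes for free. Indeed, take $Z = \sigma^{\le -1} Y$ and $i = 0$ in \eqref{eqn:YN}. The right side vanishes, so the canonical map $\sigma^{\le -1} Y \to Y$ is zero. Thus $H^i(Y) = 0$ for $i < 0$.

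Next take $Z = (A/A_{\ge n})(j)$ in \eqref{eqn:YN}, and pass to the colimit over $n$. Since $Y$ is torsion, we get
\[
H^i_{\m^{\op}}(N) \cong H^i_{\m^{\op}}(Y) \cong H^i(Y).
\]
These groups are right bounded by Lemma~\ref{lem:bounded}, so $A^{\op}$ satisfies $\chi$ by Proposition~\ref{prop:known}(3). They vanish for $i > d$. Local cohomology of modules over the Noetherian ring $H^0(A)^{\op}$ commutes with filtered colimits, so $\lcd(A^{\op}) \le d$. Finally, $A$ satisfies $\chi$ by Lemma~\ref{lem:bounded}, and Theorem~\ref{thm:vdb} applies.
\end{proof}

The vanishing of $Q \Lot \kk$ does not follow directly from that of $\kk \Lot Q \Lot \kk$. The cohomology modules of $Q \Lot \kk$ are right bounded, but they need not be bounded in the direction that Nakayama's Lemma requires. We give three ways around this difficulty.

\begin{prop}
\label{prop:three}
Assume that each $\uExt^i_A(\kk, A)$ is finite dimensional. Then $Q \Lot \kk = 0$ in each of the following cases.
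\begin{enumerate}
\item $A^{\op}$ satisfies condition $\chi$.
\item $A$ satisfies uniform nonvanishing.
\item There is a nonzero perfect dg-$A$-module $K$ with $\dim_\kk H(K) < \infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $W \ce Q \Lot \kk \in \D(A^{\op})$. Suppose that $W \ne 0$, and let $s \ce \sup(W) \le d$. We will use the triangle
\begin{equation}
\label{eqn:W}
\Gamma \Lot \kk \to \kk \to W \to.
\end{equation}

(1) By Lemma~\ref{lem:bounded}, $A$ satisfies $\chi$. Proposition~\ref{prop:known}(3) and Lemma~\ref{lem:tensor}(3) therefore give $\Gamma^* \in \Db(A^{\op})$. By adjunction,
\[
(\Gamma \Lot \kk)^* \cong \RHom_{A^{\op}}(\kk, \Gamma^*).
\]
The right side has finite dimensional cohomology in each degree, because $A^{\op}$ satisfies $\chi$. It follows from \eqref{eqn:W} that $H^s(W)$ is finite dimensional. Nakayama's Lemma now gives
\[
H^s(\kk \Lot W) \cong \kk \otimes_{H^0(A)} H^s(W) \ne 0.
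\]
This contradicts $\kk \Lot Q = 0$.

(2) Consider the right dg-module $W^*$, which satisfies $\inf(W^*) = -s$. For $T \in \DT(A)$, we have
\[
\RHom_A(T, W^*) \cong (T \Lot Q \Lot \kk)^* = 0
\]
by Lemma~\ref{lem:tensor}(2). This has two consequences. First, $W^* \cong \RR\Gamma_*(\w{W^*})$. Second, $H^{-s}(W^*)$ is not torsion, since otherwise $\sigma^{\le -s} W^* \to W^*$ would be a nonzero map from a torsion object.

Let $c$ be as in Definition~\ref{def:nv}, and apply that definition to $W^*(-n)[-s]$. We find that, for every $n$, there are $0 \le i \le c$ and $|j| \le c$ with $H^{i-s}(W^*)_{j-n} \ne 0$. On the other hand, each cohomology group of $W$ is right bounded, by Lemma~\ref{lem:bounded} and \eqref{eqn:W}. So the finitely many groups $H^{i-s}(W^*)$ with $0 \le i \le c$ vanish in sufficiently negative internal degrees. Taking $n \gg 0$ gives a contradiction.

(3) The left dg-module $K^\vee \ce \RHom_A(K, A)$ is perfect and nonzero, and in particular it has bounded cohomology. Since $K$ is built from finitely many shifts and twists of $\kk$, each $H^i(K^\vee)$ is finite dimensional. By Lemma~\ref{lem:tensor}(2),
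\[
Q \Lot K^\vee \cong \RHom_A(K, Q) = 0.
\]
Induction on length shows that $\sup(Q \Lot T) \le s$ for every finite dimensional left $H^0(A)$-module $T$. Hence $H^s(Q \Lot -)$ is right exact on such modules. It is nonzero on every $T \ne 0$, because $T$ surjects onto a twist of $\kk$. Setting $u \ce \sup(K^\vee)$, we conclude that
\[
H^{s+u}(Q \Lot K^\vee) \cong H^s(Q \Lot H^u(K^\vee)) \ne 0,
\]
a contradiction.
\end{proof}

\section{Approximability}
\label{sec:approx}

\subsection{Duality implies approximability}
Every object of $\DQ(A)^{\le 0}$ can be approximated by a sum of negative twists of $\w{A}$. The task is to build all of these twists from a single object, with a uniform bound on the shifts and on the number of steps. We do this by resolving left modules and dualizing; compare \cite[Section 4]{BVdB}.

\begin{lem}
\label{lem:uniform}
Let $A$ be as in Setup~\ref{setup}. Assume that $A^{\op}$ satisfies condition $\chi$ and that $\lcd(A^{\op}) \le d$ for an integer $d$. There is an integer $t \ge 0$ such that, with $\G \ce \bigoplus_{j=0}^t \w{A}(j)$, the following holds for all $n \ge 0$. The object $\w{A}(-n)$ is a summand of an object built by extensions from $d+1$ layers, each a finite sum of summands of $\G[-i]$ for some $0 \le i \le d$.
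\end{lem}

\begin{proof}
Each $H^i(\kk \Lot \kk)$ is finite dimensional, and it vanishes for $i > 0$. Let $t$ be the largest internal degree that occurs in $H^i(\kk \Lot \kk)$ for $i \ge -d-1$.

Fix $n \ge 0$. Filtering the left dg-module $A/A_{\ge n}$ as in the proof of Lemma~\ref{lem:bounded}, we see that $H^i(\kk \Lot A/A_{\ge n})$ lies in internal degrees less than $n + t$ when $i \ge -d-1$. The triangle $A_{\ge n} \to A \to A/A_{\ge n} \to$ then shows that $H^i(\kk \Lot A_{\ge n})$ lies in internal degrees at most $n+t$ when $i \ge -d$. It also lies in internal degrees at least $n$.

Set $N \ce A_{\ge n}(n) \in \Db(A^{\op})$, and let $F$ be its minimal semifree resolution. Let $P \subseteq F$ be spanned by the generators of cohomological degree at least $-d$. Since $A^j = 0$ for $j > 0$, the differential sends a generator of degree $i$ into the span of the generators of degree greater than $i$. So $P$ is a dg-submodule, and it has a filtration with $d+1$ layers indexed by $0 \le i \le d$. By the previous paragraph, the $i$th layer is a finite sum of objects $A(-j)[i]$ with $0 \le j \le t$.

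The quotient $C \ce F/P$ satisfies $\sup(C) \le -d-1$. Applying Lemma~\ref{lem:tensor}(3) to $A^{\op}$, we get $\sup(\RR\Gamma_* \w{C}) \le -1$. In $\DQ(A^{\op})$, we have $\w{N} \cong \w{A}(n)$, and so \eqref{eqn:sections} gives $\Hom(\w{N}, \w{C}) = 0$. It follows that $\w{A}(n)$ is a summand of $\w{P}$ in $\Dq(A^{\op})$.

Since $A^{\op}$ satisfies $\chi$, the functor $(-)^\vee \ce \RHom_{A^{\op}}(-, A)$ sends the torsion objects of $\Db(A^{\op})$ into $\DT(A)$. It therefore induces a contravariant triangulated functor from $\Dq(A^{\op})$ to $\DQ(A)$. Applying this functor, we find that $\w{A}(-n)$ is a summand of $\w{P^\vee}$. The layers of $P^\vee$ are finite sums of objects $A(j)[-i]$ with $0 \le j \le t$ and $0 \le i \le d$, as required.
\end{proof}

\begin{thm}
\label{thm:approx}
If $A$ is as in Setup~\ref{setup} and admits a balanced dualizing dg-module, then $\w{A}$ is compact, and $\DQ(A)$ is approximable with respect to its standard t-structure.
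\end{thm}

\begin{proof}
By Theorem~\ref{thm:vdb}, $A^{\op}$ satisfies $\chi$, and some integer $d$ bounds both $\lcd(A)$ and $\lcd(A^{\op})$. Let $\G$ be as in Lemma~\ref{lem:uniform}, and set $c \ce d+1$. The objects $\w{A}$ and $\G$ are compact by Lemma~\ref{lem:tensor}(4). The thick closure of $\G$ contains $\w{A}(-n)$ for all $n \ge 0$, so $\G$ is a generator.

Let $\F \in \DQ(A)^{\le 0}$. Truncating in both gradings, we may write $\F = \w{M}$, where $\sup(M) \le 0$ and $M = M_{\ge 0}$. By Lemma~\ref{lem:tensor}(3) and \eqref{eqn:sections}, we have $\Hom(\G[-c], \F) = 0$. Clearly $\G[c] \in \DQ(A)^{\le 0}$, so Definition~\ref{def:approx}(1) holds.

Choose a map $\bigoplus_\alpha A(-n_\alpha) \to M$ that is surjective on $H^0$, with all $n_\alpha \ge 0$. Its cone has cohomology in degrees at most $-1$. The bounds in Lemma~\ref{lem:uniform} do not depend on $n$, so
\[
\bigoplus_\alpha \w{A}(-n_\alpha) \in \overline{\langle \G \rangle}^{[0,d]}_{d+1} \subseteq \overline{\langle \G \rangle}^{[-c,c]}_{c}.
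\]
This gives the required triangle.
\end{proof}

\subsection{Approximability implies duality}

\begin{prop}
\label{prop:nv}
Let $A$ be as in Setup~\ref{setup}. Assume that $\w{A}$ is compact and that $\DQ(A)$ is weakly approximable with respect to its standard t-structure. Then $\lcd(A) < \infty$, and $A$ satisfies uniform nonvanishing.
\end{prop}

\begin{proof}
Let $\G$ and $c$ be as in Definition~\ref{def:approx}. We have $\Hom(\G, \F[i]) = 0$ for all $i \ge c$ and $\F \in \DQ(A)^{\le 0}$. The compact object $\w{A}$ lies in the thick closure of $\G$, so it has the same property with $c$ replaced by some $c' \ge 1$. Let $M$ be an $H^0(A)$-module. By \eqref{eqn:triangle} and \eqref{eqn:sections},
\[
H^{i+1}_\m(M)_j \cong \Hom(\w{A}, \w{M}(j)[i]) = 0 \quad \text{for all } i \ge c' \text{ and all } j.
\]
Thus $\lcd(A) \le c'$.

The objects $\w{A}(j)$ are compact generators, so $\G$ lies in the thick closure of finitely many of them. Hence there is an integer $c''$ with the following property: if $\Hom(\w{A}(j), \F[i]) = 0$ for all $i \le c''$ and $|j| \le c''$, then $\Hom(\G, \F[i]) = 0$ for all $i \le c$.

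Now let $M$ be as in Definition~\ref{def:nv}. A homogeneous element of $H^0(M)$ that is not torsion gives a nonzero map $f \colon \w{A}(n) \to \w{M}$ for some $n$. Choose a triangle $\E \to \w{A}(n) \to \F' \to$ as in Definition~\ref{def:approx}(2). We have $\Hom(\F', \w{M}) = 0$, since $\F' \in \DQ(A)^{\le -1}$ and $\w{M} \in \DQ(A)^{\ge 0}$. So $f$ restricts to a nonzero map $\E \to \w{M}$. The objects with no nonzero maps to $\w{M}$ are closed under coproducts, summands, and extensions. It follows that $\Hom(\G, \w{M}[i]) \ne 0$ for some $i$ with $|i| \le c$. By \eqref{eqn:sections}, uniform nonvanishing holds with the constant $c''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:vdb} shows that (1) implies (2). The converse follows from Propositions~\ref{prop:three}(1) and~\ref{prop:core}. Theorems~\ref{thm:vdb} and~\ref{thm:approx} show that (1) implies (3). Proposition~\ref{prop:nv} shows that (3) implies (4), using only weak approximability. Finally, (4) implies (1) by Propositions~\ref{prop:three}(2) and~\ref{prop:core}.
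\end{proof}

\subsection{Consequences}
In each of the following statements, $A$ is as in Setup~\ref{setup}.

\begin{cor}
\label{cor:lcd}
If $A$ and $A^{\op}$ satisfy condition $\chi$, then $\lcd(A) = \lcd(A^{\op})$ in $\Z \cup \{\infty\}$.
\end{cor}

\begin{proof}
If $\lcd(A)$ is finite, then $\lcd(A^{\op}) \le \lcd(A)$ by Propositions~\ref{prop:three}(1) and~\ref{prop:core}. The inequality is trivial otherwise. Now exchange $A$ and $A^{\op}$.
\end{proof}

\begin{cor}
\label{cor:invariance}
Let $B$ be a dg-algebra as in Setup~\ref{setup} that admits a balanced dualizing dg-module. Suppose there is a t-exact equivalence $\DQ(A) \simeq \DQ(B)$ and that $\w{A}$ is compact. Then $A$ admits a balanced dualizing dg-module if and only if each $\uExt^i_A(\kk, A)$ is finite dimensional.
\end{cor}

\begin{proof}
The category $\DQ(B)$ is approximable by Theorem~\ref{thm:approx}, and hence so is $\DQ(A)$. Apply Theorem~\ref{thm:main}.
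\end{proof}

The equivalence in Corollary~\ref{cor:invariance} need not respect the structure sheaves or the twists, and nothing is assumed about $\DQ(A^{\op})$.

\begin{remark}
The condition on $\uExt_A(\kk, A)$ cannot be omitted from Theorem~\ref{thm:main}(3). Stafford--Zhang \cite{SZ} give a Noetherian connected graded domain that fails $\chi$ and whose projective scheme is equivalent to $\mathbb{P}^1$. This algebra satisfies the other two conditions in (3).
\end{remark}

\begin{cor}
\label{cor:koszul}
Suppose there is a nonzero perfect dg-$A$-module with finite dimensional cohomology. Then $A$ admits a balanced dualizing dg-module if and only if $\lcd(A) < \infty$ and each $\uExt^i_A(\kk, A)$ is finite dimensional.
\end{cor}

\begin{proof}
The conditions are necessary by Theorem~\ref{thm:vdb}. They are sufficient by Propositions~\ref{prop:three}(3) and~\ref{prop:core}.
\end{proof}

The perfect dg-module in Corollary~\ref{cor:koszul} plays the part of the Koszul complex on a system of parameters, as in the work of Dwyer--Greenlees--Iyengar on proxy-smallness \cite{DGI}. For instance, suppose there is a map $S \to A$ from a Noetherian connected graded algebra of finite global dimension such that $H(A)$ is a finitely generated left $S$-module. Then $\kk \otimes^{\mathbf{L}}_S A$ is such a dg-module.

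\section{Application to representability of cohomological functors}
\label{sec:app}

In this section, $A$ is as in Setup~\ref{setup} and admits a balanced dualizing dg-module. Write $\T \ce \DQ(A)$, so that $\T^c = \Pq(A)$. To apply Neeman's theorem, we must identify the category $\T^b_c$.

\begin{lem}
\label{lem:coherent}
An object $\F \in \T$ lies in $\Dq(A)$ if and only if $\RR\Gamma_*(\F)_{\ge 0} \in \Db(A)$. Moreover, $\T^c \subseteq \Dq(A) = \T^b_c$.
\end{lem}

\begin{proof}
Let $M \in \Db(A)$. The dg-module $\RR\Gamma_\m(M)$ has bounded cohomology because $\lcd(A) < \infty$. So $\RR\Gamma_\m(M)_{\ge 0}$ has finite dimensional total cohomology by Proposition~\ref{prop:known}(3). The triangle \eqref{eqn:triangle} now gives $\RR\Gamma_*(\w{M})_{\ge 0} \in \Db(A)$. Conversely, every $\F \in \T$ is isomorphic to the image of $\RR\Gamma_*(\F)_{\ge 0}$. This proves the first statement. It follows that $\Dq(A)$ is a thick subcategory of $\T$. It contains the compact generators $\w{A}(j)$, and so it contains $\T^c$.

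Given $M \in \Db(A)$, let $P$ be spanned by the generators of cohomological degree greater than $-n$ in its minimal semifree resolution. Then $\w{P}$ is compact, and the cone of $\w{P} \to \w{M}$ lies in $\T^{\le -n}$. Thus $\Dq(A) \subseteq \T^b_c$.

Conversely, let $\F \in \T^b_c$, say with $\F \in \T^{\ge a}$. Choose a map $\cP \to \F$ with $\cP$ compact and with cone in $\T^{\le a-2}$. Then $\F$ is the truncation of $\cP$ in degrees at least $a$. Writing $\cP = \w{M}$ with $M \in \Db(A)$, we see that $\F$ is the image of $\sigma^{\ge a} M \in \Db(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
By Theorem~\ref{thm:approx}, $\T$ is approximable, with a compact generator $\G$ that is a finite sum of twists of $\w{A}$. Each $\Hom(\G, \G[i])$ is finite dimensional by \eqref{eqn:sections} and Lemma~\ref{lem:coherent}. Part (1) therefore follows from Theorem~\ref{thm:neeman} and Lemma~\ref{lem:coherent}.

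If $\Pq(A) = \Dq(A)$, then (1) shows that every finite cohomological functor is represented in $\Pq(A)$. Conversely, suppose every such functor is represented in $\Pq(A)$, and let $\F \in \Dq(A)$. The restriction of $\Hom(-,\F)$ to $\Pq(A)$ is finite, so it is isomorphic to $\Hom(-,\cP)$ for a compact object $\cP$. The full faithfulness in (1) gives $\F \cong \cP$.
\end{proof}

Theorem~\ref{thm:main} leaves two questions about the hypotheses of Theorem~\ref{thm:vdb}.

\begin{question}
\label{q:open}
Let $A$ be as in Setup~\ref{setup}.
\begin{enumerate}
\item If $A$ and $A^{\op}$ satisfy condition $\chi$, must $\lcd(A)$ be finite?
\item If $A$ satisfies condition $\chi$ and $\lcd(A) < \infty$, must $A$ satisfy uniform nonvanishing?
\end{enumerate}
\end{question}

By Corollary~\ref{cor:lcd}, a counterexample to (1) would have infinite local cohomological dimension on both sides. By Theorem~\ref{thm:main}, question (2) is equivalent to asking whether $A^{\op}$ must satisfy $\chi$. By Corollary~\ref{cor:koszul}, a counterexample to (2) would have no nonzero perfect dg-module with finite dimensional cohomology.

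\end{document}
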